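# Frequency splitting by off-axis vortices in trapped Bose gases: the sum rule holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the splitting of the collective modes of a harmonically trapped Bose-Einstein condensate by non-centered vortices in the Thomas-Fermi regime. Earlier perturbative calculations concluded that the sum-rule relation between the quadrupole splitting and the angular momentum fails for such vortices. We show that it holds, and we trace the disagreement to a conditionally convergent integral. We obtain the first-order splitting of every doublet $\pm m$ for an arbitrary set of straight or bent vortex lines. We then prove from the nonlinear Gross-Pitaevskii equation, with an error bound, that a weakly excited mode starts to precess at the corresponding rate. The proof needs no symmetry, stationarity or stability of the vortex state. In a cylindrical trap the splittings of the surface modes determine the distances of the vortices from the axis.

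## I. Introduction

The precession of the quadrupole oscillation has been used to measure the angular momentum of stirred condensates at ENS [1] and to follow the tilt of a vortex line at JILA [2]. These experiments rely on the relation of Zambelli and Stringari [3],

$$\omega_+-\omega_-=\frac{2}{M}\frac{\langle l_z\rangle}{\langle r_\perp^2\rangle},\tag{1}$$

between the frequencies of the modes $m=\pm2$ and the angular momentum per particle. It follows from sum rules if one assumes that these two modes exhaust them. Under the same assumption it was extended to all surface modes in Ref. [4]. For a centered vortex it agrees with hydrodynamic calculations [5,6].

In practice vortices are often displaced, bent or arranged in arrays. Guilleumas and Graham [7] treated a straight vortex at a distance $xR_\perp$ from the axis of a cylindrical condensate of radius $R_\perp$. Their perturbative quadrupole splitting is proportional to $1-x^2$, whereas Eq. (1) gives $(1-x^2)^2$, and they concluded that the sum rule fails. A perturbative result for another trap geometry appears in Ref. [8]. Zhou and Zhai [9] recovered the expression of Ref. [7], extended it to vortex dipoles, and attributed the failure to the broken rotational symmetry. If this were correct, the precession would not measure the angular momentum of an array.

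In this paper we show that Eq. (1) is correct to leading order for off-axis vortices, and we find its counterpart for all other modes. We use two independent methods.

The first (Sec. III) is perturbation theory for the displacement of the fluid, as developed for rotating stars [10]. It is a calculation at the same hydrodynamic level as Ref. [7], but all its integrals converge absolutely.

The second (Sec. IV) is a rigorous estimate for the time-dependent Gross-Pitaevskii equation, which retains the vortex cores and the surface layer. It uses the modulated-energy method [11], refined to resolve the first-order effect of the vortices. To our knowledge no error bound for the precession caused by off-axis vortices has been given before.

Section V gives explicit formulas and locates the error in the earlier calculation. Section VI recovers the vortex radii from the splittings.

## II. Vortex states

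### A. Excess energy

We consider an axially symmetric trap with frequencies $\omega_\perp$ and $\lambda\omega_\perp$. We measure lengths in units of the Thomas-Fermi (TF) radius $R_\perp$, times in units of $1/\omega_\perp$, and densities in units of twice the central TF density. The Gross-Pitaevskii equation is then

$$i\varepsilon\,\partial_t\psi=-\frac{\varepsilon^2}{2}\nabla^2\psi+(|\psi|^2-w)\psi,\qquad w=\tfrac12(1-r^2-\lambda^2z^2),\tag{2}$$

where $(r,\varphi,z)$ are cylindrical coordinates and

$$\varepsilon=\frac{\hbar}{M\omega_\perp R_\perp^2}=\frac{\hbar\omega_\perp}{2\mu}\ll1 .$$

By the cylindrical trap we mean the two-dimensional version of Eq. (2), with $z$ omitted.

Let $w_\pm=\max(\pm w,0)$. The TF density is $\rho_0=w_+$, and it fills the region $\mathcal C=\{w>0\}$. We define

$$\rho=|\psi|^2,\qquad \eta=\rho-\rho_0,\qquad {\bf j}=\varepsilon\,{\rm Im}(\psi^*\nabla\psi),\qquad T_{ik}=\varepsilon^2{\rm Re}(\partial_i\psi^*\partial_k\psi).$$

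The radius $R_\perp$ is fixed by $\int\rho=\int\rho_0$. The energy in excess of the TF energy is

$$\mathcal E[\psi]=\int\Big(\frac{\varepsilon^2}{2}|\nabla\psi|^2+u\Big),\qquad u=\tfrac12\rho^2-w\rho+\tfrac12\rho_0^2=\tfrac12\eta^2+w_-\rho\ \ge0 .\tag{3}$$

For initial data with finite $\mathcal E$, Eq. (2) has a unique global solution, which conserves $\int\rho$ and $\mathcal E$ [12]. Our only assumption on the vortex state $\psi_0$ is

$$\mathcal E[\psi_0]\le\delta,\qquad \varepsilon^2\le\delta\ll1 .\tag{4}$$

### B. Examples

Take straight lines parallel to the axis, with charges $\kappa_j$, at distances $x_j<1$ from it. Let $(s_j,\varphi_j)$ be polar coordinates around line $j$, and put

$$\psi_0=c\,\frac{w_+}{\sqrt{w_++\varepsilon}}\prod_j\min(1,s_j/\varepsilon)\,e^{i\kappa_j\varphi_j},\tag{5}$$

where $c=1+O(\varepsilon)$ fixes the norm. In $\mathcal C$ we have

$$|\nabla\psi_0|^2\le C\Big[(w+\varepsilon)^{-1}+\sum_j\max(\varepsilon,s_j)^{-2}\Big].$$

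Also $\eta=O(\varepsilon)$ outside the cores, whose volume is $O(\varepsilon^2)$. Hence Eq. (4) holds with $\delta=C\varepsilon^2\ln(1/\varepsilon)$. The current differs from $\rho_0{\bf v}$, with ${\bf v}=\varepsilon\sum_j\kappa_j\nabla\varphi_j$, by $O(\varepsilon^2)$ in the $L^1$ norm.

Equilibrium states are also covered, whatever the shape of their vortex lines. Let $\psi_0$ minimize $\mathcal E-\Omega L$ at fixed norm, where $L=\int rj_\varphi$. Suppose $|\Omega|\le C\varepsilon\ln(1/\varepsilon)$, which is the scale of the critical rotation frequency. Since $r^2\le1+2w_-$, the Schwarz inequality gives $|L|\le C\sqrt{\mathcal E(1+\mathcal E)}$. Comparison with the vortex-free state (5) then yields Eq. (4) with $\delta=C\varepsilon^2\ln^2(1/\varepsilon)$.

### C. Collective modes

The hydrodynamic modes of the vortex-free condensate obey [13]

$$-\nabla\cdot(w\nabla f_\nu)=\omega_\nu^2f_\nu .\tag{6}$$

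This operator is symmetric on $\mathcal C$ and does not raise the degree of a polynomial. Every polynomial is therefore a finite combination of real eigenpolynomials $f_\nu$ of no higher degree. We take them orthonormal on $\mathcal C$, so that $\int\rho_0\nabla f_\nu\cdot\nabla f_{\nu'}=\omega_\nu^2\delta_{\nu\nu'}$.

We fix a doublet of frequency $\omega$ and write

$$F=A(r,z)e^{im\varphi}=f+ig,\qquad m\ge1,\qquad \int_{\mathcal C}f^2=\int_{\mathcal C}g^2=1,$$

with $A$ real. The splitting will be governed by the polynomial vector field

$${\bf B}=(\nabla f\cdot\nabla)\nabla g-(\nabla g\cdot\nabla)\nabla f .\tag{7}$$

For any vector ${\bf v}$ one has ${\bf v}\cdot{\bf B}={\rm Im}[\nabla F^*\cdot({\bf v}\cdot\nabla)\nabla F]$. This vanishes for ${\bf v}=\hat{\bf r}$ and ${\bf v}=\hat{\bf z}$. Using $\partial_\varphi\nabla F=im\nabla F+\hat{\bf z}\times\nabla F$ we find

$${\bf B}=\frac{K}{r}\,\hat{\boldsymbol\varphi},\qquad K(r,z)=m\Big(|\nabla F|^2-\frac1r\,\partial_rA^2\Big).\tag{8}$$

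## III. Energy splitting

In the TF limit the flow outside the cores obeys the continuity equation and $(\partial_t+{\bf v}\cdot\nabla){\bf v}=-\nabla(\rho-w)$. The vortex lines are carried along by this flow. Their velocity field ${\bf v}$ is of first order in $\varepsilon$ and satisfies $\nabla\cdot(\rho_0{\bf v})=0$. The time derivative of ${\bf v}$, the acceleration of the fluid and the change of the density are of second order, up to logarithms.

We describe a small oscillation by the displacement $\boldsymbol\xi$ of the fluid elements [10]. This moves the vortex lines together with the fluid. The density changes by $-\nabla\cdot(\rho_0\boldsymbol\xi)$, and the acceleration of an element changes by $(\partial_t+{\bf v}\cdot\nabla)^2\boldsymbol\xi$. To first order in ${\bf v}$,

$$\partial_t^2\boldsymbol\xi+2({\bf v}\cdot\nabla)\,\partial_t\boldsymbol\xi=\nabla\,\nabla\cdot(\rho_0\boldsymbol\xi).\tag{9}$$

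For ${\bf v}=0$ the doublet is given by $\boldsymbol\xi=e^{-i\omega t}\nabla F$ and $e^{-i\omega t}\nabla F^*$. The perturbation does not mix these two modes, even for an asymmetric flow, because

$$\int\rho_0\nabla F\cdot({\bf v}\cdot\nabla)\nabla F=\tfrac12\int\rho_0{\bf v}\cdot\nabla(\nabla F\cdot\nabla F)=0 .$$

Projecting Eq. (9) on $\rho_0\nabla F^*$ gives the shift

$$\omega_+-\omega=-i\,\frac{\int\rho_0\nabla F^*\cdot({\bf v}\cdot\nabla)\nabla F}{\int\rho_0|\nabla F|^2}.\tag{10}$$

The shift is real, since $\int\rho_0{\bf v}\cdot\nabla|\nabla F|^2=0$, and the mode $-m$ has the opposite shift. With ${\bf j}=\rho_0{\bf v}$ the splitting $\Delta=\omega_+-\omega_-$ is

$$\Delta=\frac{2\int{\bf j}\cdot{\bf B}}{\int\rho_0|\nabla F|^2}.\tag{11}$$

The integrand grows only as the inverse distance from a vortex line, so no prescription is needed at the cores. If the doublet is accidentally degenerate with other modes, Eq. (10) is a diagonal element of the perturbation matrix, and it still fixes the initial rate of precession.

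## IV. Precession in the Gross-Pitaevskii equation

We now obtain Eq. (11) directly from Eq. (2), without a hydrodynamic approximation.

### A. Excitation and detection

Let $\chi$ be a smooth, axially symmetric function of compact support, with $0\le\chi\le1$, which equals 1 for $w\ge-1$. We write $\tilde f=\chi f$, and similarly for the other polynomials. The amplitude of mode $\nu$ is described by

$$q_\nu=\int\eta\tilde f_\nu,\qquad p_\nu=\int{\bf j}\cdot\nabla\tilde f_\nu,\qquad Z_\nu=p_\nu-i\omega_\nu q_\nu .\tag{12}$$

For the two members of the doublet we remove the fast oscillation by setting $z_f=e^{i\omega t}Z_f$ and $z_g=e^{i\omega t}Z_g$. We also put $J=\int\chi\,{\bf j}\cdot{\bf B}$, and denote its value in the state $\psi_0$ by $J_0$.

A short pulse of a potential proportional to $\tilde f$ prepares the state

$$\psi(0)=e^{ia\tilde f/\varepsilon}\,\psi_0 .\tag{13}$$

Precession shows up as a growth of $z_g$.

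Only finitely many other modes enter the calculation, namely those in the expansions

$$\nabla f\cdot\nabla g=\sum_\nu c_\nu f_\nu,\qquad f\,\nabla^2g=\sum_\nu d_\nu f_\nu .\tag{14}$$

Both polynomials are proportional to $\sin2m\varphi$, so these modes have azimuthal number $2m$ and $\omega_\nu>0$. Let $\zeta$ be the sum of $|Z_\nu|$, evaluated in $\psi_0$, over those of them with $\omega_\nu=2\omega$.

In the main cases there is no such mode, and $\zeta=0$:

- For the surface modes $A\propto r^m$, in any of our traps, both polynomials in Eq. (14) vanish.
- In the cylindrical trap, the mode with $n$ radial nodes has degree $2n+m$ and $\omega^2=m+2n(n+m+1)$. The modes in Eq. (14) then have at most $2n-1$ nodes, so that $\omega_\nu^2\le 8n^2+8nm-4n-2m<4\omega^2$.

We shall prove the following.

**Theorem.** *There are constants $C$ and $a_0>0$, depending only on $\lambda$, $F$ and $\chi$, with the following property. If $\psi_0$ satisfies Eq. (4) and $\sqrt\delta\le a\le a_0$, then the solution of Eqs. (2) and (13) satisfies, for all $t\ge0$,*

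$$\Big|z_g(t)-z_g(0)-\tfrac12\,aJ_0\,t\Big|\le C\big(a^2+\delta t+a\zeta t+a^3t^2\big).\tag{15}$$

All constants in the proof depend only on the same three quantities.

### B. Balance equations

Equation (2) implies $\partial_t\rho=-\nabla\cdot{\bf j}$ and

$$\partial_tj_i+\partial_kT_{ik}+\tfrac12\partial_i\rho^2-\rho\,\partial_iw=\frac{\varepsilon^2}{4}\partial_i\nabla^2\rho .$$

For finite-energy solutions these hold in the sense of distributions. We integrate the second equation against a smooth field ${\bf W}$ of compact support and subtract the equilibrium relation $\frac12\nabla\rho_0^2=\rho_0\nabla w$. Since $\frac12(\rho^2-\rho_0^2)=w\eta+u$, we obtain exactly

$$\frac{d}{dt}\int{\bf j}\cdot{\bf W}=\int\eta\,\nabla\cdot(w{\bf W})+\mathcal N[{\bf W}],\tag{16}$$

$$\mathcal N[{\bf W}]=\int\Big(T_{ik}\partial_kW_i+u\,\nabla\cdot{\bf W}-\frac{\varepsilon^2}{4}\rho\,\nabla^2\nabla\cdot{\bf W}\Big).\tag{17}$$

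The state (13) has $\mathcal E\le2\delta+Ca^2\le Ca^2$, and $\mathcal E$ is conserved. At all times we therefore have

- $\|\eta\|_{L^2}\le Ca$ and $\int|{\bf j}|\le Ca$, so that $Z_\nu$ and $J$ are $O(a)$;
- $\mathcal N[{\bf W}]=O(a^2)$ for each fixed ${\bf W}$;
- $\int_{\mathcal T}(\rho+|{\bf j}|)\le Ca^2$ in the outer region $\mathcal T=\{w<-1\}$.

The last bound holds because $\eta=\rho\le u$ in $\mathcal T$ and $2|{\bf j}|\le\rho+\varepsilon^2|\nabla\psi|^2$.

Now take ${\bf W}=\nabla\tilde f_\nu$. By Eq. (6), $\nabla\cdot(w{\bf W})+\omega_\nu^2\tilde f_\nu$ is bounded and vanishes outside $\mathcal T$. Together with $\dot q_\nu=p_\nu$ this gives

$$\dot Z_\nu+i\omega_\nu Z_\nu=R_\nu,\qquad R_\nu=\mathcal N[\nabla\tilde f_\nu]+O\Big(\int_{\mathcal T}\rho\Big)=O(a^2).\tag{18}$$

For ${\bf W}=\chi{\bf B}$, Eq. (8) shows that $\nabla\cdot(w{\bf W})=0$, so $\dot J=O(a^2)$. The pulse changes $J$ by $a\int\rho\chi{\bf B}\cdot\nabla\tilde f$. This is $O(a^2)$, because $\int\rho_0{\bf B}\cdot\nabla f=0$. Hence

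$$Z_\nu(t)=e^{-i\omega_\nu t}Z_\nu(0)+O(a^2t),\qquad J(t)=J_0+O\big(a^2(1+t)\big).\tag{19}$$

By orthogonality of the modes, the pulse also changes $Z_\nu$ only by $O(a^2)$ if $\omega_\nu\ne\omega$.

### C. Energy relative to the oscillation

The bound $R_g=O(a^2)$ is too crude, since the force we seek is of order $a\varepsilon$. We therefore subtract the linear oscillation. Let

$$\alpha=a\cos\omega t,\qquad \beta=a\omega\sin\omega t,\qquad {\bf P}=-i\varepsilon\nabla-\alpha\nabla\tilde f,\qquad \rho_\beta=(w+\beta\tilde f)_+ ,$$

and define

$$\mathcal E'(t)=\int\Big(\tfrac12|{\bf P}\psi|^2+u'\Big),\qquad u'=\tfrac12(\rho-\rho_\beta)^2+(w+\beta\tilde f)_-\,\rho\ \ge0 .\tag{20}$$

With $T'_{ik}={\rm Re}[(P_i\psi)^*P_k\psi]$ one has the identities

$$\begin{aligned}T_{ik}&=T'_{ik}+\alpha\,(j_i\partial_k\tilde f+j_k\partial_i\tilde f)-\alpha^2\rho\,\partial_i\tilde f\,\partial_k\tilde f,\\ u&=u'+\beta\tilde f\eta-\tfrac12\beta^2f^2\,1_{\mathcal C}-e .\end{aligned}\tag{21}$$

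Here $1_{\mathcal C}$ is the indicator function of $\mathcal C$, and

$$e=\tfrac12(\rho_\beta^2-\rho_0^2)-\beta\tilde f\rho_0-\tfrac12\beta^2f^21_{\mathcal C}.$$

The function $e$ vanishes wherever $w$ and $w+\beta\tilde f$ have the same sign. The remaining layer has volume $O(a)$, and in it $e=O(a^2)$. Thus $\int|e|=O(a^3)$.

We integrate half the trace of the first identity plus the second, using $\int\rho|\nabla\tilde f|^2=\omega^2+O(a)$. The result is

$$\begin{aligned}\mathcal E'&=\mathcal E-\alpha p_f-\beta q_f+\tfrac12(\alpha^2\omega^2+\beta^2)+O(a^3)\\&=\mathcal E-a\,{\rm Re}\,z_f+\tfrac12a^2\omega^2+O(a^3).\end{aligned}$$

The energy $\mathcal E$ is constant, and $z_f$ changes by $O(a^2t)$ according to Eq. (19). Moreover $\mathcal E'(0)=\mathcal E[\psi_0]$ exactly. It follows that

$$\mathcal E'(t)\le\delta+Ca^3(1+t).\tag{22}$$

This bounds $\int|T'_{ik}|$ and $\int u'$. For small $a_0$ we have $(w+\beta\tilde f)_-\ge\frac12$ in $\mathcal T$, so it also bounds $\int_{\mathcal T}\rho$.

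### D. The resonant force

We insert Eq. (21) into the expression (18) for $R_g$. In the term proportional to $\alpha^2$ we replace $\rho$ by $\rho_0$, with an error $O(a^3)$. Using Eq. (22) and $\varepsilon^2\le\delta$ we find

$$R_g=2\alpha\int{\bf j}\cdot(\nabla\tilde f\cdot\nabla)\nabla\tilde g+\beta\int\eta\,\tilde f\,\nabla^2\tilde g+b_1\alpha^2+b_2\beta^2+O\big(\delta+a^3(1+t)\big),$$

where $b_1$ and $b_2$ are constants that depend only on the trap and the mode.

Next we use $2(\nabla f\cdot\nabla)\nabla g={\bf B}+\nabla(\nabla f\cdot\nabla g)$ and the expansions (14). Rearranging the factors $\chi$ changes the integrands only in $\mathcal T$, which costs $O(a^3)$. Therefore

$$R_g=\alpha J+\sum_\nu(c_\nu\alpha p_\nu+d_\nu\beta q_\nu)+b_1\alpha^2+b_2\beta^2+O\big(\delta+a^3(1+t)\big).\tag{23}$$

It remains to integrate $\dot z_g=e^{i\omega t}R_g$, with $J$, $p_\nu$ and $q_\nu$ taken from Eq. (19).

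1. The remainders in Eqs. (19) and (23) contribute $O(\delta t+a^3t+a^3t^2)$.
2. The term $\alpha J_0$ gives $\frac12aJ_0t+O(a^2)$.
3. After multiplication by $e^{i\omega t}$, the terms $\alpha^2$ and $\beta^2$ oscillate with the frequencies $\pm\omega$ and $3\omega$. They give $O(a^2)$.
4. The terms in the sum oscillate with the frequencies $\pm\omega_\nu$ and $2\omega\pm\omega_\nu$. They give $O(a^2)$ unless $\omega_\nu=2\omega$. In that case $|Z_\nu(0)|\le\zeta+Ca^2$, and they give $O(a\zeta t+a^3t)$.

Since $a^3t\le a^2+a^3t^2$ for $a\le1$, these estimates prove Eq. (15). ∎

### E. The measured splitting

A doublet split by $\Delta$ produces a pattern proportional to $f\cos(\Delta t/2)+g\sin(\Delta t/2)$. The pulse sets $z_f\simeq a\omega^2$, so the splitting read off from the initial precession is

$$\Delta_{\rm obs}(t)=\frac{2\,[z_g(t)-z_g(0)]}{a\omega^2t}.$$

Since $\int\rho_0|\nabla F|^2=2\omega^2$, the ratio $J_0/\omega^2$ is the expression (11), evaluated with the exact current of $\psi_0$ and cut off by $\chi$. For $\zeta=0$ the theorem gives

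$$|\Delta_{\rm obs}(t)-\Delta|\le C\Big(\frac at+\frac\delta a+a^2t\Big).\tag{24}$$

The error is small compared with $\varepsilon$, the scale of the splitting, whenever $a\gg\delta/\varepsilon$ and $a/\varepsilon\ll t\ll\varepsilon/a^2$. In particular,

$$|\Delta_{\rm obs}-\Delta|\le C\delta^{3/5}\qquad\text{for}\quad a=\delta^{2/5},\quad t=\delta^{-1/5}.\tag{25}$$

For the states of Sec. II B this error is $O(\varepsilon^{6/5})$ up to logarithms. The observation then extends over many periods, and the anharmonic frequency shift, of order $a^2$, is negligible compared with $\varepsilon$.

The theorem concerns a small but finite amplitude and a small precession angle. It does not by itself control the eigenvalues of the Bogoliubov equations. For infinitesimal amplitudes our result rests on the perturbation theory of Sec. III.

## V. Dependence on the vortex positions

Let $\kappa(r,z)$ be the number of circulation quanta enclosed by the horizontal circle of radius $r$ at height $z$, so that $\int_0^{2\pi}v_\varphi\,r\,d\varphi=2\pi\varepsilon\kappa(r,z)$. With ${\bf j}=\rho_0{\bf v}$, Eqs. (8) and (11) become

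$$\Delta=2\varepsilon\,\frac{\int\rho_0\,K\,\kappa(r,z)/r^2}{\int\rho_0|\nabla F|^2}.\tag{26}$$

This applies to lines of any shape. The contributions of different lines add, and neither image vortices nor other irrotational parts of the flow enter. For the states (5), the replacement of ${\bf j}$ by $\rho_0{\bf v}$ costs only $O(\varepsilon^2)$.

### A. Surface modes

For $A\propto r^m$ we have $K=(m-1)|\nabla F|^2$ and $|\nabla F|^2\propto r^{2m-2}$. Hence

$$\Delta_m=2(m-1)\,\frac{\int r^{2m-4}\,r j_\varphi}{\int\rho_0\,r^{2m-2}}.\tag{27}$$

This is the sum-rule expression of Refs. [3,4], now obtained without the two-mode assumption.

For $m=2$, removing the cutoff $\chi$ and replacing $\rho_0$ by the exact density change Eq. (27) by $O(\delta)$. Indeed, the region $\mathcal T$ contributes $O(\delta)$ to both integrals, while $L$ and $\int\eta r^2$ are $O(\sqrt\delta)$. Equation (25) therefore states, in ordinary units, that

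$$\Delta_{\rm obs}=\frac2M\frac{\langle l_z\rangle}{\langle r_\perp^2\rangle}+O(\omega_\perp\delta^{3/5})\tag{28}$$

for every state that satisfies Eq. (4). The vortices may be displaced, bent or in motion.

For straight lines in the cylindrical trap, $\kappa(r)=\sum_j\kappa_j\theta(r-x_j)$. Equation (27) gives

$$\Delta_m=2(m+1)\,\varepsilon\sum_j\kappa_j\Big[1-m\,x_j^{2m-2}+(m-1)\,x_j^{2m}\Big].\tag{29}$$

The dipole mode is not split, as Kohn's theorem requires. A single vortex gives $\Delta_2=6\varepsilon(1-x^2)^2$. In a three-dimensional trap a straight line gives $\Delta_2=7\varepsilon(1-x^2)^{5/2}$, since the column density is proportional to $(1-r^2)^{3/2}$.

The calculation of Refs. [7,9] has $1-x^{2m-2}$ in place of the bracket in Eq. (29). The difference, $(m-1)x^{2m-2}(1-x^2)$, is of the same order as the effect itself. Equation (25), applied to the state (5), thus excludes that expression for every $m\ge2$ and $0<x<1$. At $x^2=1/2$ it overestimates the quadrupole splitting by a factor of two.

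### B. Radial and axial modes

In the cylindrical trap, Eq. (6) gives $\rho_0|\nabla F|^2=\omega^2A^2+r^{-1}(r\rho_0AA')'$. Equation (8) then becomes

$$\frac{\rho_0K}{r}=m\Big[\frac{\omega^2A^2}{r}+\Big(\frac{\rho_0AA'}{r}\Big)'\Big].$$

A vortex of charge $\kappa$ at distance $x$ therefore splits any doublet by

$$\Delta=\frac{2m\kappa\varepsilon}{\int_0^1A^2r\,dr}\left[\int_x^1\frac{A^2}{r}\,dr-\frac{\rho_0(x)A(x)A'(x)}{\omega^2x}\right].\tag{30}$$

Here $A\propto r^mP_n^{(m,0)}(1-2r^2)$, with $P_n^{(m,0)}$ a Jacobi polynomial.

Within the perturbation theory of Sec. III, the same steps apply to axial waves $F=A(r)e^{im\varphi+ikz}$. Equation (30) then holds at any fixed $k$, with the corresponding $A$ and $\omega$. For the lowest branch with $m=1$ and small $k$ we have $A=r+O(k^2)$ and $K=(A'-A/r)^2+k^2A^2\simeq k^2r^2$. The splitting is $k^2\langle l_z\rangle/M$ in ordinary units. This is again the sum-rule value that was rejected in Ref. [7] for $x\neq0$.

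### C. Comparison with earlier calculations

Reference [7] starts from a wave equation for the density fluctuation, which in our units reads

$$(\omega^2+\nabla\cdot\rho_0\nabla)\,\delta\rho=-i\omega\nabla\cdot({\bf v}\,\delta\rho)+\frac i\omega\nabla\cdot\big[\rho_0\nabla({\bf v}\cdot\nabla\delta\rho)\big].\tag{31}$$

At a distance $s$ from the vortex the last term grows as $s^{-2}$. Its expectation value converges only conditionally and depends on the shape of the region excluded around the core. Reference [7] takes a principal value in the radial variable, which excludes a thin ring around the trap axis. It also uses the velocity field of a homogeneous fluid, which does not satisfy $\nabla\cdot(\rho_0{\bf v})=0$.

Let us instead exclude a small disk around the core. We use the field that satisfies the continuity equation, whose singular part is [14]

$${\bf v}\simeq\kappa\varepsilon\Big(\frac{\hat{\boldsymbol\theta}}{s}+\frac{\hat{\bf z}\times\nabla\rho_0}{2\rho_0}\ln s\Big),$$

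where $\theta$ is the angle around the core. We set $\delta\rho=F$ on the right side of Eq. (31), multiply by $F^*$ and integrate by parts. The volume terms add up to

$$2\omega\,{\rm Im}\int F^*{\bf v}\cdot\nabla F=4\pi m\kappa\varepsilon\omega\int_x^1\frac{A^2}{r}\,dr .$$

With $\sigma={\bf v}\cdot\nabla F$, the edge of the disk contributes $i/\omega$ times

$$-\lim_{s\to0}\oint\rho_0\,(F^*\partial_s\sigma-\sigma\,\partial_sF^*)\,s\,d\theta=2\pi\kappa\varepsilon\rho_0\,(\nabla F^*\times\nabla F)_z .$$

To evaluate this limit we used $\oint(\hat{\bf s}\cdot{\bf a})(\hat{\boldsymbol\theta}\cdot{\bf b})\,d\theta=\pi({\bf a}\times{\bf b})_z$. The logarithmic part of ${\bf v}$ cancels the term containing $\nabla\rho_0$.

Since $(\nabla F^*\times\nabla F)_z=2imAA'/r$, the volume and edge terms reproduce the two terms of Eq. (30). Thus Eq. (31) also leads to our result once the core is treated as round and the background flow conserves mass.

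Isoshima, Huhtamäki and Salomaa [15] solved the Bogoliubov equations numerically for an off-axis vortex at $\mu\approx10\hbar\omega_\perp$. For $x<0.2$ they found agreement with both expressions discussed in Ref. [7]. For $\langle l_z\rangle\lesssim0.4\hbar$ they found a reversed splitting, after transforming from the rotating frame with non-integer angular momenta of the modes. Neither first-order formula shows such a reversal. Our bound is asymptotic, with constants that we have not evaluated, and it does not decide the behavior of a condensate of that size.

## VI. Angular momentum and vortex radii

The use of several sound modes to probe the positions of vortices has been discussed for helium films [16]. In the cylindrical trap Eq. (29) can be inverted exactly. Let $\sigma_m=\Delta_m/[2(m+1)\varepsilon]$, so that $\sigma_1=0$. Then

$$\frac{\sigma_{m+1}-\sigma_m}{m}=\sum_j\kappa_j(1-x_j^2)^2\,x_j^{2m-2},\qquad m=1,2,\dots\tag{32}$$

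The weight $\kappa_j(1-x_j^2)^2$ is the angular momentum per particle carried by vortex $j$, in units of $\hbar$ [7]. The splittings therefore give the successive moments of the distribution of the angular momentum over the vortices.

Suppose that the vortices lie on at most $p$ circles around the axis, each with nonzero total charge. Then $\Delta_2,\dots,\Delta_{2p+1}$ determine the radii and the total charges of the circles. Indeed, the difference of two solutions would be a set of weights on at most $2p$ distinct values of $x^2$ whose first $2p$ moments vanish. These weights must all be zero, because the Vandermonde matrix is invertible.

For a single ring of total charge $\kappa$ the result is

$$\frac{\Delta_3}{\Delta_2}=\frac43\,(1+2x^2),\qquad \kappa=\frac{\Delta_2}{6\varepsilon(1-x^2)^2}.\tag{33}$$

The formula of Ref. [7] would give $\frac43(1+x^2)$ for the same ratio. A measurement of the ratio would distinguish the two predictions without any calibration of $\varepsilon$.

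## VII. Summary

We have calculated the first-order splitting of the collective doublets of an axially symmetric condensate for an arbitrary configuration of vortex lines, Eq. (26). For the surface modes it coincides with the sum-rule prediction. The reported failure of the sum rule for off-axis vortices comes from the treatment of the vortex core in a conditionally convergent integral.

We have also proved from the Gross-Pitaevskii equation that the initial precession of a weakly excited mode follows this splitting. The error is of order $\delta^{3/5}$, where $\delta$ is the excess energy of the vortex state. This holds for all surface modes and for all transverse modes of the cylindrical trap, and for the other doublets unless a mode at exactly twice the frequency is already excited. The quadrupole precession therefore measures the angular momentum of off-axis vortices and small arrays in the Thomas-Fermi limit, and in a cylindrical trap the higher surface modes give their radii. Error bounds for large precession angles and for the Bogoliubov eigenvalues remain open.

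## References

[1] F. Chevy, K. W. Madison and J. Dalibard, Phys. Rev. Lett. **85**, 2223 (2000).

[2] P. C. Haljan, B. P. Anderson, I. Coddington and E. A. Cornell, Phys. Rev. Lett. **86**, 2922 (2001).

[3] F. Zambelli and S. Stringari, Phys. Rev. Lett. **81**, 1754 (1998).

[4] M. Modugno, L. Pricoupenko and Y. Castin, Eur. Phys. J. D **22**, 235 (2003); cond-mat/0203597.

[5] S. Sinha, Phys. Rev. A **55**, 4325 (1997).

[6] A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A **58**, 3168 (1998).

[7] M. Guilleumas and R. Graham, Phys. Rev. A **64**, 033607 (2001); cond-mat/0012294.

[8] A. L. Fetter and A. A. Svidzinsky, J. Phys.: Condens. Matter **13**, R135 (2001).

[9] Q. Zhou and H. Zhai, Phys. Rev. A **70**, 043619 (2004); cond-mat/0410601.

[10] D. Lynden-Bell and J. P. Ostriker, Mon. Not. R. Astron. Soc. **136**, 293 (1967).

[11] Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000); F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006).

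[12] Y.-G. Oh, J. Differ. Equ. **81**, 255 (1989); T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003), Chap. 9.

[13] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[14] B. Y. Rubinstein and L. M. Pismen, Physica D **78**, 1 (1994); A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A **62**, 063617 (2000).

[15] T. Isoshima, J. Huhtamäki and M. M. Salomaa, Phys. Rev. A **68**, 033611 (2003); cond-mat/0212528.

[16] S. Forstner, Y. Sachkou, M. Woolley, G. I. Harris, X. He, W. P. Bowen and C. G. Baker, New J. Phys. **21**, 053029 (2019); arXiv:1901.05167.
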